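\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spr}{spr}

\title{Nearly regular induced subgraphs\\without density increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices and fixed positive density. Alon, Krivelevich and Sudakov proved that, for large $n$, $G$ has an induced subgraph on $\exp\{-O(\epsilon^{-2}\log(1/\epsilon))\}\,n$ vertices whose degrees agree up to a factor $1+\epsilon$. In this paper, the right order of magnitude is shown to be $\epsilon n$, for graphs and for hypergraphs of every uniformity. It is also shown that, whatever its density, $G$ has an induced subgraph on exactly $m$ vertices whose degrees differ by $O(m^2/n+\sqrt m)$, for each $m\le n$. This bound is optimal as soon as $m$ exceeds a constant multiple of $n^{2/3}(\log n)^{1/3}$. Both results follow from a topological theorem on smooth functions of $n$ weights, which needs no bound on their derivatives.
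\end{abstract}

\noindent{\small\textbf{MSC subject classifications:} Primary 05C35, 05C65; secondary 05C07, 58E05.

\noindent\textbf{Keywords:} Degree spread, Dense hypergraph, Fixed point, Induced subgraph, Minimax method, Nearly regular graph.}

\section{Introduction}\label{intro}

Consider a graph from which vertices, but not single edges, can be removed. The goal is to make the degrees almost equal while keeping as many vertices as possible.

To state the problem in general, fix $r\ge 2$ and $V=\{1,\ldots,n\}$. An {\em $r$-graph} is a map $h$ from the $r$-element subsets of $V$ into $[0,1]$. Ordinary hypergraphs correspond to $h\in\{0,1\}$, and a {\em graph} is an ordinary hypergraph with $r=2$. For $U\subset V$ and $i\in U$, let
\begin{gather*}
\deg_U(i)=\sum_{e:\,i\in e\subset U}h(e)\quad\text{and}\quad\rho(U)=\frac{r!}{\abs{U}^r}\,\sum_{e\subset U}h(e).
\end{gather*}
We call $\rho(U)$ the {\em density} of $U$ and $p=\rho(V)$ the density of $h$. There are two natural ways of saying that $U$ is almost regular.

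\begin{itemize}
\item $U$ is {\em $(1+\epsilon)$-nearly regular}, namely, $\max_{i\in U}\deg_U(i)\le(1+\epsilon)\,\min_{i\in U}\deg_U(i)$;

\item The {\em spread} $\spr(U)=\max_{i\in U}\deg_U(i)-\min_{i\in U}\deg_U(i)$ is small.
\end{itemize}

\subsection{Motivations}

Erd\H{o}s, Fajtlowicz and Staton asked for the largest set with $\spr(U)=0$ that every graph must contain; see \cite[p. 85]{CG}. Ramsey's theorem gives order $\log n$, and they conjectured that the truth is larger. In the random graph $G(n,1/2)$ the answer has order $n^{2/3}$ \cite{KSW}, while some graphs have no such set with more than $O(n^{1/2}\log^{3/4}n)$ vertices \cite{AKS}.

Nearly regular induced subgraphs were introduced in this context by Alon, Krivelevich and Sudakov \cite{AKS}, who left open the problem of understanding how large they can be taken. For dense graphs, their result is the following \cite[Th. 1.2]{AKS}. Given $p\in(0,1)$ and a small $\epsilon>0$, each sufficiently large graph with at least $p\binom n2$ edges has a $(1+\epsilon)$-nearly regular set $U$ such that
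\begin{gather}\label{aks}
\abs{U}\ge\frac12\,\Bigl(\frac{\epsilon}{6}\Bigr)^{144\,\epsilon^{-2}\log(1/p)}\,n.
\end{gather}
We are not aware of any published improvement of \eqref{aks}, nor of a bound polynomial in $\epsilon$ for hypergraphs.

The proof of \eqref{aks} is a density increment argument, a method which goes back in this area to \cite{ES}. One passes repeatedly to a denser subset, and each passage costs a fraction of the vertices. This has two consequences.

\begin{itemize}
\item The loss is exponential in a power of $1/\epsilon$. On the other hand, the obvious obstruction, a graph whose degrees are evenly scattered, only suggests a loss of order $\epsilon$.

\item For fixed $p$, the right-hand member of \eqref{aks} is less than 1 when $\epsilon\le(\log n)^{-1/2}$ and $n$ is large. Thus, nothing is obtained about a spread such as $\abs{U}^{0.99}$ on sets of polynomial size.
\end{itemize}

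\subsection{Weights}

It is convenient to replace sets with weights. Let $Q=[0,1]^n$ and, for $u\in Q$,
\begin{gather*}
\abs{u}=\sum_iu_i\quad\text{and}\quad\supp(u)=\{i:u_i>0\}.
\end{gather*}
Define also
\begin{gather*}
P(u)=r!\,\sum_eh(e)\prod_{i\in e}u_i.
\end{gather*}
If $u$ is the indicator of $U$ and $i\in U$, then $\partial_iP(u)=r!\,\deg_U(i)$. Hence, {\em the degrees form a gradient}, and $U$ is regular precisely when this gradient is constant on $\supp(u)$. No other feature of the degrees is used in the main step of our proofs.

\subsection{Our contribution}

This paper determines the optimal dependence on $\epsilon$ in \eqref{aks}, for every $r$. The main results are:

\begin{itemize}
\item[(i)] An $r$-graph of density $p>0$ has a $(1+\epsilon)$-nearly regular set with at least
\begin{gather*}
\frac{\epsilon\,p\,n}{800\,r\,\log(e/p)}
\end{gather*}
vertices, provided $n$ exceeds a polynomial in $1/(\epsilon p)$; see Theorem \ref{rel}.

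\item[(ii)] Regardless of the density, there is $U$ with $\abs{U}\ge\epsilon n/84$ and $\spr(U)\le\epsilon\abs{U}^{r-1}$, provided $n$ exceeds a multiple of $\epsilon^{-4}$; see Theorem \ref{add}.

\item[(iii)] In every graph and for every $m\le n$, there is $U$ with $\abs{U}=m$ and
\begin{gather*}
\spr(U)\le C\,\Bigl(\frac{m^2}{n}+\sqrt m\Bigr),
\end{gather*}
where $C$ is an absolute constant; see Theorem \ref{trade}.
\end{itemize}

The order $\epsilon n$ in (i)--(ii) cannot be improved. Similarly, (iii) is sharp, up to the constant, when $m$ exceeds a multiple of $n^{2/3}(\log n)^{1/3}$. This is proved in Section \ref{sharp}. As a special case of (iii), every graph has an induced subgraph on $m=\lfloor n^{2/3}\rfloor$ vertices with spread $O(\sqrt m)$, and the exponent $2/3$ is best possible. Our results do not decide the Erd\H{o}s--Fajtlowicz--Staton conjecture, and (i) does not cover very sparse graphs.

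The idea is as follows. Fix a level $a$ and prescribe the weights directly, by the rule that a vertex gets positive weight exactly when its normalized degree falls in the window $(a,a+\epsilon)$. If the degrees did not depend on the weights, an average over $a$ would give a window of total weight about $\epsilon n$. But they do depend on the weights, so that the rule is a fixed point equation, and its solutions might all be small. Theorem \ref{main} shows that, for a gradient, the averaging argument is still valid.

The tools for proving Theorem \ref{main} are borrowed from critical point theory. Doubling the variables, so as to obtain a function which is quadratic at infinity, is the generating function technique of Chaperon \cite{CH} and Viterbo \cite{VI}. The intersection argument is the one behind Rabinowitz's saddle point theorem \cite{RA}. Extracting information on critical points from the variation of a critical level along a parameter is an idea of Struwe \cite{ST}. However, no result from these works is needed, for the proof only uses Brouwer's fixed point theorem.

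\section{Preliminaries}\label{prel}

\subsection{Further notation}

Throughout, $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, and logarithms are natural. The symbols $C_r$ and $c_r$ stand for positive constants, depending only on $r$, which may change from line to line. For $u\in Q\setminus\{0\}$, let
\begin{gather*}
d_u(i)=\frac{\partial_iP(u)}{r},\qquad D_u(i)=\frac{d_u(i)}{\abs{u}^{r-1}},\qquad\rho(u)=\frac{P(u)}{\abs{u}^r}.
\end{gather*}
Both $D_u(i)$ and $\rho(u)$ belong to $[0,1]$ and are unchanged if $u$ is multiplied by a positive constant. Since $P$ is homogeneous of degree $r$,
\begin{gather}\label{mean}
\rho(u)=\sum_i\frac{u_i}{\abs{u}}\,D_u(i).
\end{gather}
A set $U$ is identified with its indicator. In particular,
\begin{gather*}
D_U(i)=(r-1)!\,\deg_U(i)/\abs{U}^{r-1}\quad\quad\text{for all }i\in U.
\end{gather*}

\subsection{From weights to sets}

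We need two rounding lemmas. Both rest on standard arguments.

\begin{lem}\label{round1}
Let $h$ be an $r$-graph, $s\in(0,1)$ and $u\in Q$. If $\abs{u}\ge C_r\,s^{-3}$, there is $U\subset\supp(u)$ such that
\begin{gather*}
\abs{U}\ge\abs{u}/2\quad\text{and}\quad\abs{D_U(i)-D_u(i)}\le s\text{ for all }i\in U.
\end{gather*}
\end{lem}

\begin{proof}
Write $M=\abs{u}$ and fix $\sigma\in(0,1/4]$. Form a random set $W$ by including each $i$, independently, with probability $u_i$. For fixed $i$, the variable $d_W(i)$ has mean $d_u(i)$ and is independent of the event $\{i\in W\}$. It is a sum of terms indexed by $(r-1)$-tuples of vertices. The covariance of two terms is 0 if the tuples are disjoint, and otherwise it is at most the product of the $u_j$ over their union, which has no more than $2r-3$ elements. As $M\ge 1$, it follows that $\mathrm{Var}(d_W(i))\le C_rM^{2r-3}$.

Let $B$ be the set of those $i\in W$ such that $\abs{d_W(i)-d_u(i)}>\sigma M^{r-1}$. By Chebyshev's inequality, $E\abs{B}\le C_r\sigma^{-2}$. Moreover, $\abs{W}$ has mean $M$ and variance at most $M$. Hence, if $M\ge C_r\sigma^{-3}$, with positive probability
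\begin{gather*}
\abs{B}\le\sigma M\quad\text{and}\quad\bigl|\abs{W}-M\bigr|\le\sigma M.
\end{gather*}
Take such an outcome and let $U=W\setminus B$. Then $\bigl|\abs{U}-M\bigr|\le 2\sigma M$ and, for each $i\in U$,
\begin{gather*}
\abs{d_U(i)-d_u(i)}\le\sigma M^{r-1}+(r-1)\,\abs{B}\,\abs{W}^{r-2}\le C_r\,\sigma M^{r-1}.
\end{gather*}
Therefore $\abs{D_U(i)-D_u(i)}\le C_r\sigma$, and it suffices to take $\sigma=c_rs$.
\end{proof}

For graphs, one can do better by means of Spencer's theorem \cite{SP}, which we use in the following form. There is an absolute constant $K_0$ such that, given $N\ge 1$ and $N+1$ subsets of a set $T$ with $\abs{T}\le N$, the points of $T$ can be given signs $\pm1$ whose sum over each subset is at most $K_0\sqrt N$ in absolute value. Rounding one binary digit at a time, as done below, is a classical device; see e.g. \cite{LSV}.

\begin{lem}\label{round2}
Let $h$ be a graph, $u\in Q$ and $M=\abs{u}\ge 1$. Letting $K=1+3K_0$, there is $U\subset\supp(u)$ such that
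\begin{gather*}
\bigl|\abs{U}-M\bigr|\le K\sqrt M\quad\text{and}\quad\abs{\deg_U(i)-d_u(i)}\le K\sqrt M\text{ for all }i\in U.
\end{gather*}
\end{lem}

\begin{proof}
Here, $d_u(i)$ is the total weight of the neighbors of $i$. Take $J$ with $2^J\ge n$, and define $u^{J}$ by rounding each $u_i$ down to a multiple of $2^{-J}$. This changes $\abs{u}$ and each $d_u(i)$ by at most 1.

Let $1\le j\le J$. Suppose that $u^j\in Q$ has been defined, its coordinates are multiples of $2^{-j}$, and $\abs{u^j}\le M$. Then, $\supp(u^j)$ has at most $2^jM$ points. Denote by $T$ the set of those $i$ such that $2^ju^j_i$ is odd. Apply Spencer's theorem to $T$ itself and to the traces on $T$ of the neighborhoods of the points of $\supp(u^j)$. Up to reversing all the signs, their sum over $T$ is at most 0. Define $u^{j-1}$ by adding to $u^j_i$, for each $i\in T$, the sign of $i$ times $2^{-j}$.

Then $u^{j-1}\in Q$, its coordinates are multiples of $2^{-(j-1)}$, $\abs{u^{j-1}}\le M$ and $\supp(u^{j-1})\subset\supp(u^j)$. The total weight, and the weighted degree of each point of $\supp(u^j)$, have changed by at most $2^{-j}K_0\sqrt{2^jM}$. Finally, $u^0$ is the indicator of a set $U$, and $\sum_{j\ge 1}2^{-j/2}<3$.
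\end{proof}

\section{Weights with an almost constant gradient}\label{flat}

In this section, $F:Q\rightarrow\mathbb{R}$ is any continuous function such that $F(0)=0$. We assume that $F$ agrees, on $Q\setminus\{0\}$, with a $C^2$ function defined on an open set containing $Q\setminus\{0\}$.

\begin{thm}\label{main}
Fix $\epsilon>0$, $\eta\in(0,1]$ and $b_0\le b_1$. Suppose that
\begin{gather}
F(u)\le b_1\abs{u}\quad\text{for all }u\in Q,\label{up}
\\F(tw)\ge b_0\,t\,\abs{w}\quad\text{for all }t\in[0,1]\text{ and }w\in Q\text{ with }\abs{w}\ge(1-\eta)\,n.\label{low}
\end{gather}
Then, for each $m$ satisfying
\begin{gather}\label{mass}
0<m<\frac{\eta\,\epsilon\,n}{4\,(b_1-b_0+4\epsilon)},
\end{gather}
there are $u\in Q$ and $a\ge b_0-3\epsilon$ such that
\begin{gather*}
\abs{u}\ge m\quad\text{and}\quad a\le\partial_iF(u)\le a+\epsilon\text{ for all }i\in\supp(u).
\end{gather*}
\end{thm}

\begin{proof}
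Let $a_0=b_0-3\epsilon$ and $a_1=b_1+\epsilon$. We first remove the singularity at the origin. By \eqref{mass} and the continuity of $F$, there is $\tau\in(0,m)$ such that
\begin{gather}\label{slack}
m\,(a_1-a_0)<\frac{\eta\,\epsilon\,n}{4}-2R,\quad\text{where }R=\max\bigl\{\abs{F(u)}:u\in Q,\,\abs{u}\le\tau\bigr\}.
\end{gather}
Multiply $F$ by $\chi(\sum_iu_i)$, where $\chi:\mathbb{R}\rightarrow[0,1]$ is smooth, vanishes on $(-\infty,\tau/2]$ and equals 1 on $[\tau,\infty)$. The product, meant as 0 when $\sum_iu_i<\tau/2$, is $C^2$ on a neighborhood of $Q$. After a further multiplication by a cutoff equal to 1 near $Q$, one obtains a compactly supported $C^2$ function $G:\mathbb{R}^n\rightarrow\mathbb{R}$ such that
\begin{gather*}
\abs{G-F}\le R\text{ on }Q\quad\text{and}\quad\nabla G(u)=\nabla F(u)\text{ if }u\in Q\text{ and }\abs{u}\ge m.
\end{gather*}
Let $L=\sup\,\norm{\nabla G}<\infty$.

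Next, define $\psi(s)=\sin^2(\pi s/\epsilon)$ for $s\in[0,\epsilon]$ and $\psi(s)=0$ otherwise, and let $\Psi(s)=\int_{-\infty}^s\psi$. Thus, $\Psi$ is $C^2$ and nondecreasing, with $\Psi=0$ on $(-\infty,0]$ and $\Psi=\epsilon/2$ on $[\epsilon,\infty)$. For $a\in[a_0,a_1]$ and $z=(u,v)\in\mathbb{R}^n\times\mathbb{R}^n$, set
\begin{gather*}
S_a(z)=G(u)-\langle u,v\rangle+\sum_i\Psi(v_i-a)\quad\text{and}\quad N_a(z)=\sum_i\psi(v_i-a).
\end{gather*}
Note that $\partial_aS_a(z)=-N_a(z)$ and $0\le N_a(z)\le n$. Moreover, $\nabla S_a(z)=0$ if and only if
\begin{gather*}
v=\nabla G(u)\quad\text{and}\quad u_i=\psi(v_i-a)\text{ for all }i.
\end{gather*}
In that case, $u\in Q$, $\abs{u}=N_a(z)$ and $a<\partial_iG(u)<a+\epsilon$ for all $i\in\supp(u)$. Hence, it is enough to find $a$ and $z$ such that $\nabla S_a(z)=0$ and $N_a(z)\ge m$. Toward a contradiction, suppose there are none.

\vspace{0.2cm}

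\textbf{Claim 1:} There is a continuous map $\Theta:\mathbb{R}^{2n}\rightarrow\mathbb{R}^{2n}$ such that $\Theta(z)-z$ is bounded and
\begin{gather*}
S_{a_1}(\Theta(z))\ge S_{a_0}(z)-m\,(a_1-a_0)\quad\quad\text{for all }z.
\end{gather*}

\textbf{Proof of Claim 1:} The set $\{(a,z):a\in[a_0,a_1],\,N_a(z)\ge m\}$ is closed and $\nabla S_a(z)$ does not vanish on it. In addition,
\begin{gather*}
\norm{\nabla S_a(z)}\ge\norm{z}-L-\sqrt n\quad\quad\text{for all }a\text{ and }z.
\end{gather*}
By compactness, there is $\gamma>0$ such that $\norm{\nabla S_a(z)}\ge\gamma$ whenever $N_a(z)\ge m$. Define
\begin{gather*}
X_a(z)=\frac{\Lambda\,\nabla S_a(z)}{\sqrt{1+\norm{\nabla S_a(z)}^2}}\quad\quad\text{where }\Lambda=\frac{n\sqrt{1+\gamma^2}}{\gamma^2}.
\end{gather*}
This vector field is bounded and $C^1$ in $(a,z)$. Therefore, the equation $z'(a)=X_a(z(a))$ has a unique solution on $[a_0,a_1]$ for each initial value, the map $\Theta:z(a_0)\mapsto z(a_1)$ is continuous, and $\norm{\Theta(z)-z}\le\Lambda(a_1-a_0)$. Along a solution,
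\begin{gather*}
\frac{d}{da}\,S_a(z(a))=-N_a(z(a))+\frac{\Lambda\,\norm{\nabla S_a(z(a))}^2}{\sqrt{1+\norm{\nabla S_a(z(a))}^2}}.
\end{gather*}
The last term is always nonnegative, and it is at least $n$ if $N_a(z(a))\ge m$. Hence, the derivative is at least $-m$ for every $a$, and the Claim follows by integration.

\vspace{0.2cm}

\textbf{Claim 2:} There are continuous maps $f_0,\,f_1:\mathbb{R}^n\rightarrow Q$ such that
\begin{gather*}
S_{a_0}(f_0(v),v)\ge\frac{\eta\,\epsilon\,n}{4}-R\quad\text{and}\quad S_{a_1}(f_1(v),v)\le R\quad\quad\text{for all }v\in\mathbb{R}^n.
\end{gather*}

\textbf{Proof of Claim 2:} Let $w_i=1$ if $v_i\le a_0+\epsilon$ and $w_i=0$ if $v_i\ge a_0+2\epsilon$. Let $t=0$ if $\abs{w}\le(1-\eta)n$ and $t=1$ if $\abs{w}\ge(1-\eta/2)n$. In both definitions, interpolate linearly in between. Set $f_0(v)=tw$.

If $w_i>0$, then $v_i<a_0+2\epsilon=b_0-\epsilon$. If $t>0$, condition \eqref{low} applies to $w$. Hence,
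\begin{gather*}
F(tw)-\langle tw,v\rangle\ge\epsilon\,t\,\abs{w},
\end{gather*}
and this is trivially true for $t=0$ as well. If $w_i<1$, then $v_i>a_0+\epsilon$, so that $\Psi(v_i-a_0)=\epsilon/2$. It follows that
\begin{gather*}
S_{a_0}(f_0(v),v)+R\ge\epsilon\,t\,\abs{w}+\frac{\epsilon}{2}\,(n-\abs{w}).
\end{gather*}
If $t=1$, the right-hand member is at least $\epsilon n/2$. If $t<1$, it is at least $\eta\epsilon n/4$, for in this case $n-\abs{w}>\eta n/2$.

As to $f_1$, let $u_i=0$ if $v_i\le b_1$ and $u_i=1$ if $v_i\ge a_1$, again with linear interpolation, and set $f_1(v)=u$. By \eqref{up},
\begin{gather*}
S_{a_1}(f_1(v),v)-R\le\sum_i\bigl\{u_i\,(b_1-v_i)+\Psi(v_i-a_1)\bigr\}.
\end{gather*}
If $v_i\le a_1$, the $i$-th summand equals $u_i(b_1-v_i)\le 0$. If $v_i>a_1$, it is at most $-\epsilon+\epsilon/2<0$. This proves Claim 2.

\vspace{0.2cm}

To finish, we tilt the graphs of $f_0$ and $f_1$ in opposite directions, so that $\Theta$ cannot separate them. Given $\xi>0$, let
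\begin{gather*}
z_0(v)=\bigl(f_0(v)-\xi v,\,v\bigr)\quad\text{and}\quad z_1(v)=\bigl(f_1(v)+\xi v,\,v\bigr).
\end{gather*}
Since $G$ is $L$-Lipschitz and $\xi\norm{v}^2-L\xi\norm{v}\ge-\xi L^2/4$, Claim 2 yields
\begin{gather}\label{tilt}
S_{a_0}(z_0(v))\ge\frac{\eta\,\epsilon\,n}{4}-R-\frac{\xi L^2}{4}\quad\text{and}\quad S_{a_1}(z_1(v))\le R+\frac{\xi L^2}{4}\quad\text{for all }v.
\end{gather}
Write $\Theta(z_0(v))=z_0(v)+(\alpha(v),\beta(v))$, where $\alpha,\,\beta:\mathbb{R}^n\rightarrow\mathbb{R}^n$ are bounded and continuous. The equation $\Theta(z_0(v))=z_1(v+\beta(v))$ is equivalent to
\begin{gather*}
v=\frac{f_0(v)+\alpha(v)-f_1(v+\beta(v))-\xi\beta(v)}{2\xi}.
\end{gather*}
The right-hand member is a bounded continuous function of $v$. Hence, by Brouwer's theorem, this equation has a solution. For such a solution, Claim 1 and \eqref{tilt} imply
\begin{gather*}
m\,(a_1-a_0)\ge\frac{\eta\,\epsilon\,n}{4}-2R-\frac{\xi L^2}{2}.
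\end{gather*}
If $\xi$ is small enough, this contradicts \eqref{slack}.
\end{proof}

The simplest form of Theorem \ref{main} concerns functions of a probability vector. Let $\Delta=\{q\in Q:\abs{q}=1\}$.

\begin{cor}\label{simplex}
Let $T$ be $C^2$ on a neighborhood of $\Delta$ in $\mathbb{R}^n$, with $0\le T\le 1$ on $\Delta$. For each $M\in(0,n/21]$, there is $u\in Q$ such that $\abs{u}=M$ and the numbers $\partial_iT(u/M)$, $i\in\supp(u)$, lie in an interval of length $21M/n$.

In particular, for every $r$-graph, there is $u\in Q$ such that $\abs{u}=M$ and the numbers $D_u(i)$, $i\in\supp(u)$, lie in an interval of length $21M/(rn)$.
\end{cor}

\begin{proof}
Define $F(0)=0$ and $F(u)=\abs{u}\,T(q)$, where $q=u/\abs{u}$. Then,
\begin{gather}\label{grad}
\partial_iF(u)=T(q)+\partial_iT(q)-\langle q,\nabla T(q)\rangle.
\end{gather}
Conditions \eqref{up}--\eqref{low} hold with $b_0=0$ and $b_1=\eta=1$. Let $\epsilon=21M/n$ and $m=M$. Since $\epsilon\le 1$, condition \eqref{mass} holds as well. Take $u$ as in Theorem \ref{main} and multiply it by $M/\abs{u}\le 1$, which leaves $q$ unchanged. By \eqref{grad}, this gives the first part. For the second, let $T=P$ and note that $\partial_iP(q)=r\,D_u(i)$.
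\end{proof}

\begin{ex}\label{weighted}\textbf{(A fractional Erd\H{o}s--Fajtlowicz--Staton problem).}
Take a graph with $n\ge 28$ vertices and let $M=\sqrt n/4$. Since $d_u(i)=M\,D_u(i)$, Corollary \ref{simplex} provides weights in $[0,1]$, with sum $\sqrt n/4$, whose weighted degrees on the support differ by at most $21/32$. For weights in $\{0,1\}$, a difference smaller than 1 would mean exact regularity. Thus, in the fractional version of the problem, size of order $\sqrt n$ is always attainable. This is within a logarithmic factor of the upper bound obtained in \cite{AKS} for the original version.
\end{ex}

\begin{ex}\textbf{(Tournaments).}
The gradient structure cannot be dispensed with. In a transitive tournament, the out-degrees inside any set $U$ are $0,1,\ldots,\abs{U}-1$. Hence, none of (i)--(iii) extends to the out-degrees of a directed graph.
\end{ex}

\section{Nearly regular sets via rounding}\label{sets}

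We begin with the spread, for which no assumption on the density is required.

\begin{thm}\label{add}
Let $\epsilon\in(0,1]$ and $n\ge C_r\,\epsilon^{-4}$. For every $r$-graph on $n$ vertices, there is $U\subset V$ such that
\begin{gather*}
\abs{U}\ge\frac{\epsilon\,n}{84}\quad\text{and}\quad\spr(U)\le\frac{\epsilon\,\abs{U}^{r-1}}{(r-1)!}.
\end{gather*}
\end{thm}

\begin{proof}
Apply Corollary \ref{simplex} with $M=\epsilon n/42$. On $\supp(u)$, the values of $D_u$ lie in an interval of length $\epsilon/(2r)\le\epsilon/4$. By the condition on $n$, Lemma \ref{round1} applies with $s=\epsilon/4$. On the resulting set $U$, the values of $D_U$ lie in an interval of length $3\epsilon/4$.
\end{proof}

Theorem \ref{add} does not yet improve \eqref{aks}, since $U$ could have density much smaller than $\epsilon$. This possibility is ruled out by means of condition \eqref{low}.

\begin{thm}\label{rel}
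Let $\epsilon\in(0,1]$ and let $h$ be an $r$-graph on $n$ vertices with density $p>0$. If $n\ge C_r\,(\epsilon p)^{-4}\log(e/p)$, there is a $(1+\epsilon)$-nearly regular set $U$ such that
\begin{gather*}
\abs{U}\ge\frac{\epsilon\,p\,n}{800\,r\,\log(e/p)}\quad\text{and}\quad\rho(U)\ge\frac p3.
\end{gather*}
\end{thm}

\begin{proof}
Define $F(0)=0$ and $F(u)=\abs{u}\,\log(p+\rho(u))$. Then,
\begin{gather}\label{gradlog}
\partial_iF(u)=\log(p+\rho(u))+r\,\frac{D_u(i)-\rho(u)}{p+\rho(u)}.
\end{gather}
Condition \eqref{up} holds with $b_1=\log(1+p)$. Let $\eta=p/(4r)$ and take $w\in Q$ with $\abs{w}\ge(1-\eta)n$. Since $0\le\partial_iP\le rn^{r-1}$ on $Q$,
\begin{gather*}
\rho(w)\ge\frac{P(w)}{n^r}\ge p-r\,\frac{n-\abs{w}}{n}\ge\frac{3p}{4}.
\end{gather*}
Hence, condition \eqref{low} holds with $b_0=\log(7p/4)$. Letting $\epsilon_1=\epsilon/24$, one obtains
\begin{gather*}
b_1-b_0+4\epsilon_1\le\log\frac{8}{7p}+\frac16\le\log\frac ep\quad\text{and}\quad\frac{\eta\,\epsilon_1}{4}=\frac{\epsilon\,p}{384\,r}.
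\end{gather*}
By Theorem \ref{main}, with $\epsilon_1$ in the place of $\epsilon$, there are $u\in Q$ and $a\ge b_0-1/8$ such that
\begin{gather*}
\abs{u}\ge\frac{\epsilon\,p\,n}{400\,r\,\log(e/p)}\quad\text{and}\quad\partial_iF(u)\in[a,a+\epsilon_1]\text{ for all }i\in\supp(u).
\end{gather*}

Write $\rho=\rho(u)$. By \eqref{mean} and \eqref{gradlog}, $\log(p+\rho)$ is a weighted average of the $\partial_iF(u)$, $i\in\supp(u)$. Thus, it belongs to $[a,a+\epsilon_1]$. This implies
\begin{gather*}
p+\rho\ge\frac{7p}{4}\,e^{-1/8}\ge\frac{3p}{2},
\end{gather*}
namely $\rho\ge p/2$. By \eqref{gradlog}, it also implies
\begin{gather*}
\abs{D_u(i)-\rho}\le\frac{\epsilon_1\,(p+\rho)}{r}\le\frac{\epsilon\,\rho}{16}\quad\quad\text{for all }i\in\supp(u).
\end{gather*}

Finally, let $s=\epsilon\rho/16$. Since $s\ge\epsilon p/32$, the condition on $n$ allows us to apply Lemma \ref{round1}. We get a set $U$ such that $\abs{U}\ge\abs{u}/2$ and $\abs{D_U(i)-\rho}\le\epsilon\rho/8$ for all $i\in U$. The ratio of any two degrees in $U$ is at most $(1+\epsilon/8)/(1-\epsilon/8)\le 1+\epsilon$. Moreover, by \eqref{mean}, $\rho(U)\ge 7\rho/8\ge p/3$.
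\end{proof}

For graphs, the size of $U$ can be prescribed and no lower bound on $n$ is needed.

\begin{thm}\label{trade}
There is an absolute constant $C$ such that, for every graph on $n$ vertices and every integer $1\le m\le n$, some $U\subset V$ satisfies
\begin{gather*}
\abs{U}=m\quad\text{and}\quad\spr(U)\le C\,\Bigl(\frac{m^2}{n}+\sqrt m\Bigr).
\end{gather*}
\end{thm}

\begin{proof}
Let $K$ be as in Lemma \ref{round2} and $C=\max(42,8K)$. Any set with $m$ vertices has spread at most $m$. This settles the cases $m<4K^2$ and $m>n/42$.

Otherwise, let $M=m+2K\sqrt m$, so that $M\le 2m\le n/21$. By Corollary \ref{simplex}, there is $u\in Q$ with $\abs{u}=M$ such that the values of $d_u$ on $\supp(u)$ lie in an interval of length $21M^2/(2n)\le 42m^2/n$. Let $W$ be the set provided by Lemma \ref{round2}. Since $K\sqrt M\le 2K\sqrt m$,
\begin{gather*}
m\le\abs{W}\le m+4K\sqrt m\quad\text{and}\quad\spr(W)\le\frac{42\,m^2}{n}+4K\sqrt m.
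\end{gather*}
Removing any $\abs{W}-m$ vertices from $W$ increases the spread by at most $4K\sqrt m$.
\end{proof}

We close the section with two applications.

\begin{ex}\label{part}\textbf{(Partitions).}
Let $\epsilon,\,\delta\in(0,1)$ and $n\ge C_r\,\epsilon^{-4}/\delta$. Apply Theorem \ref{add}, remove $U$, and repeat as long as at least $\delta n$ vertices are left. Each step removes at least a fraction $\epsilon/84$ of the remaining vertices. Therefore, all but $\delta n$ vertices of any $r$-graph can be split into at most $1+84\,\epsilon^{-1}\log(1/\delta)$ sets $U$, each satisfying $\spr(U)\le\epsilon\abs{U}^{r-1}$. By Theorem \ref{lower} below, order $1/\epsilon$ sets may be necessary for fixed $\delta$.
\end{ex}

\begin{ex}\textbf{(Agreement on a product event).}
Suppose that $r$ agents observe independent signals $X_1,\ldots,X_r$, each uniform on $\{1,\ldots,k\}$, and they wish to estimate $Y=f(X_1,\ldots,X_r)\in[0,1]$; see \cite{AA}. If $k\ge C_r\epsilon^{-4}$, there is an event $A=\{X_1\in U_1,\ldots,X_r\in U_r\}$ such that
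\begin{gather*}
\abs{U_j}\ge c_r\,\epsilon\,k\quad\text{and}\quad\bigl|E(Y\mid A,\,X_j=x)-E(Y\mid A)\bigr|\le 2\epsilon\quad\text{for all }j\text{ and }x\in U_j.
\end{gather*}
That is, the public announcement of $A$ makes all the agents approximately agree.

To see this, let $V$ consist of $r$ copies of $\{1,\ldots,k\}$. Let $h=(1+f)/2$ on the sets meeting each copy once, and $h=0$ elsewhere. Then $p\ge r!/(2r^r)$. Take $U$ as in Theorem \ref{rel} and denote by $U_j$ its trace on the $j$-th copy. All degrees in $U$ are positive and their sum over $U_j$ does not depend on $j$. Hence, the sizes $\abs{U_j}$ agree up to a factor $1+\epsilon$. Moreover, for $x\in U_j$, $\deg_U(x)$ is proportional to $1+E(Y\mid A,\,X_j=x)$. Thus, for fixed $j$, these conditional expectations differ by at most $2\epsilon$, and their average is $E(Y\mid A)$. The order $\epsilon k$ is optimal, as shown by $Y=\sum_jX_j/(rk)$.
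\end{ex}

\section{Asymptotics}\label{sharp}

In this section, the previous bounds are shown to be optimal. We use a random hypergraph whose vertices have unequal propensities to form edges. A model of this type, for graphs, appears in the proof of \cite[Th. 1.4]{AKS}.

\begin{thm}\label{lower}
For all large $n$, there is an ordinary $r$-uniform hypergraph on $n$ vertices, with density $1/2+o(1)$, such that
\begin{gather*}
\spr(U)\ge c_r\,\frac{\abs{U}^r}{n}\quad\quad\text{whenever }\abs{U}\ge C_r\,(n^2\log n)^{1/(r+1)}.
\end{gather*}
\end{thm}

\begin{proof}
Let the $h(e)$ be independent indicators with mean $(rn)^{-1}\sum_{i\in e}i$. The density converges to $1/2$ in probability. Fix $U$ with $\abs{U}=m\ge 3r$. For $i\in U$,
\begin{gather*}
E\deg_U(i)=\frac{1}{rn}\,\Bigl\{\,i\,\binom{m-2}{r-1}+\binom{m-2}{r-2}\sum_{j\in U}j\,\Bigr\}.
\end{gather*}
Let $U_+$ and $U_-$ consist of the $\ell=\lfloor m/3\rfloor$ largest and smallest elements of $U$, respectively, and let
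\begin{gather*}
Z=\sum_{i\in U_+}\deg_U(i)-\sum_{i\in U_-}\deg_U(i)=\sum_{e\subset U}h(e)\,\bigl(\abs{e\cap U_+}-\abs{e\cap U_-}\bigr).
\end{gather*}
Since $i-j\ge m/3$ for $i\in U_+$ and $j\in U_-$, one obtains $E(Z)\ge c_r\,m^{r+1}/n$. Furthermore, $Z$ is a sum of at most $m^r$ independent terms, each ranging in an interval of length at most $r$. By Hoeffding's inequality \cite{HO},
\begin{gather*}
\Pr\bigl(Z\le E(Z)/2\bigr)\le\exp\bigl(-c_r\,m^{r+2}/n^2\bigr)\le n^{-2m},
\end{gather*}
provided $m^{r+1}\ge C_r\,n^2\log n$. There are at most $n^m$ sets of size $m$. Hence, with probability tending to 1, $Z>E(Z)/2$ for all the sets $U$ in the statement. It remains to note that $Z\le\ell\,\spr(U)$.
\end{proof}

Let $\phi_r(n,p,\epsilon)$ be the largest integer $m$ such that each ordinary $r$-uniform hypergraph, with $n$ vertices and density at least $p$, has a $(1+\epsilon)$-nearly regular set with at least $m$ vertices. Also, let $g(n,m)$ be the maximum, over all graphs on $n$ vertices, of $\min_{\abs{U}=m}\spr(U)$.

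\begin{cor}\label{theta}
Fix $r\ge 2$ and $p\in(0,1/2)$. There are positive constants $c$ and $C$, depending only on $r$ and $p$, such that
\begin{gather*}
c\,\epsilon\,n\le\phi_r(n,p,\epsilon)\le C\,\epsilon\,n\quad\quad\text{whenever }\epsilon\in(0,1]\text{ and }n\ge C\,\epsilon^{-4}.
\end{gather*}
Moreover, there are absolute constants $c',\,C'>0$ such that, for all large $n$,
\begin{gather*}
c'\,\frac{m^2}{n}\le g(n,m)\le C'\,\frac{m^2}{n}\quad\quad\text{whenever }C'\,n^{2/3}(\log n)^{1/3}\le m\le n.
\end{gather*}
\end{cor}

\begin{proof}
The lower bound on $\phi_r$ follows from Theorem \ref{rel}. A $(1+\epsilon)$-nearly regular set $U$ has $\spr(U)\le\epsilon\abs{U}^{r-1}$. Hence, in the hypergraph of Theorem \ref{lower},
\begin{gather*}
\abs{U}\le C_r\,\max\bigl\{\epsilon n,\,(n^2\log n)^{1/(r+1)}\bigr\}.
\end{gather*}
If $C$ is large, then $n$ is large and $\epsilon n\ge n^{3/4}$, so that the maximum equals $\epsilon n$. The bounds on $g$ follow from Theorems \ref{trade} and \ref{lower}, since $\sqrt m\le m^2/n$ for $m\ge n^{2/3}$.
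\end{proof}

The dependence on $p$ in Theorem \ref{rel} is nearly optimal as well.

\begin{ex}\label{hubs}\textbf{(The factor $p$).}
Fix $p\in(0,1/2]$ and $\epsilon\in(0,1]$, and let $k=\lfloor pn\rfloor$. Join each $i\le k$ to each $j>k$, independently, with probability $i/k$. The density of this bipartite graph converges to $p(1-p)$ in probability.

Let $U$ have $m$ vertices, at least $m/3$ of them on each side. Define $Z$ as in the proof of Theorem \ref{lower}, using the top and bottom thirds of $U\cap\{1,\ldots,k\}$. Then $E(Z)\ge c\,m^3/k$, and Hoeffding's inequality gives $\Pr(Z\le E(Z)/2)\le\exp(-c\,m^4/k^2)$, where $c>0$ is an absolute constant. By the same union bound, with probability tending to 1, $\spr(U)\ge c\,m^2/k$ for all such $U$ with $m\ge C(n^2\log n)^{1/3}$.

A $(1+\epsilon)$-nearly regular set with positive density has at least a third of its vertices on each side, and its spread is at most $\epsilon m$. For large $n$, it therefore has $O(\epsilon pn)$ vertices. So, for $r=2$, Theorem \ref{rel} can be improved by at most a factor of order $\log(e/p)$.
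\end{ex}

\section{Some directions for future work}

We end with a few questions which the above results leave unanswered.

\begin{itemize}

\item For $m\le n^{2/3}$, we only know that $g(n,m)=O(\sqrt m)$. The term $\sqrt m$ comes entirely from rounding; see Example \ref{weighted}. To approach the Erd\H{o}s--Fajtlowicz--Staton conjecture along these lines, one would need a version of Theorem \ref{main} in which few weights are fractional.

\item It is not clear whether the factor $\log(e/p)$ can be removed from Theorem \ref{rel}; see Example \ref{hubs}.

\item In Example \ref{part}, the sets are found one at a time. Treating all the windows simultaneously might reduce their number to $O(1/\epsilon)$, independently of $\delta$.

\item Theorem \ref{main} equalizes one gradient. Given two graphs on the same vertices, we do not know whether there is a set $U$, with $\epsilon^{O(1)}n$ vertices, whose spread is at most $\epsilon\abs{U}$ in both.

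\item Since Brouwer's theorem is involved, our proof gives no efficient way of finding $U$. It is natural to ask for an algorithm whose running time is polynomial in $n$ and $1/\epsilon$.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{AA} Aaronson S. (2005) The complexity of agreement, {\em Proc. 37th ACM Symposium on Theory of Computing}, 634--643.

\bibitem{AKS} Alon N., Krivelevich M., Sudakov B. (2008) Large nearly regular induced subgraphs, {\em SIAM J. Discrete Math.}, 22, 1325--1337.

\bibitem{CH} Chaperon M. (1991) Lois de conservation et g\'eom\'etrie symplectique, {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 312, 345--348.

\bibitem{CG} Chung F., Graham R. (1998) {\em Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, Wellesley.

\bibitem{ES} Erd\H{o}s P., Simonovits M. (1970) Some extremal problems in graph theory, in {\em Combinatorial Theory and its Applications I}, North-Holland, Amsterdam, 377--390.

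\bibitem{HO} Hoeffding W. (1963) Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.}, 58, 13--30.

\bibitem{KSW} Krivelevich M., Sudakov B., Wormald N. (2011) Regular induced subgraphs of a random graph, {\em Random Structures Algorithms}, 38, 235--250.

\bibitem{LSV} Lov\'asz L., Spencer J., Vesztergombi K. (1986) Discrepancy of set-systems and matrices, {\em European J. Combin.}, 7, 151--160.

\bibitem{RA} Rabinowitz P.H. (1986) {\em Minimax Methods in Critical Point Theory with Applications to Differential Equations}, American Mathematical Society, Providence.

\bibitem{SP} Spencer J. (1985) Six standard deviations suffice, {\em Trans. Amer. Math. Soc.}, 289, 679--706.

\bibitem{ST} Struwe M. (1988) The existence of surfaces of constant mean curvature with free boundaries, {\em Acta Math.}, 160, 19--64.

\bibitem{VI} Viterbo C. (1992) Symplectic topology as the geometry of generating functions, {\em Math. Ann.}, 292, 685--710.

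\end{thebibliography}

\end{document}
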